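\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\fraks}{\mathfrak{s}}
\newcommand{\frakt}{\mathfrak{t}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\Diff}{\mathrm{Diff}}

\title[Exotic diffeomorphisms of irreducible 4-manifolds]{A short proof that irreducible 4-manifolds can admit exotic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Baraglia and Konno that many minimal complex surfaces have exotic diffeomorphisms, and that their mapping class groups do not split over the action on cohomology. The exotic diffeomorphism is the square of an explicit map. If it were smoothly isotopic to the identity, the Seiberg--Witten equations of a family over $\RP^2$ would produce a closed surface with $w_2\neq w_1^2$.
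\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

A diffeomorphism is \emph{exotic} if it is isotopic to the identity through homeomorphisms but not through diffeomorphisms. The first examples in dimension four, found by Ruberman \cite{Rub}, live on connected sums. For a long time none was known on a 4-manifold that is \emph{irreducible}, meaning that every splitting as a connected sum has a homotopy sphere as a summand. This paper gives a simpler proof of the following result.

\begin{thm}[Baraglia--Konno \cite{BK}]\label{thm:exist}
Some closed irreducible smooth 4-manifolds have exotic diffeomorphisms.
\end{thm}

We prove it for all of their examples. Write $E(n)_{i,j}$ for the simply-connected minimal elliptic surface with Euler number $12n$ and multiple fibers of coprime orders $i\le j$.

\begin{thm}\label{thm:list}
Suppose that $X$ is either
\begin{itemize}
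\item[(a)] $E(4m)_{i,j}$, where $m\ge1$, $i$ and $j$ are odd, and $(i,j)\neq(1,1)$; or
\item[(b)] a complete intersection surface with $8\mid c_1(X)$ and $32\mid\sigma(X)$.
\end{itemize}
Then $X$ is irreducible and has a diffeomorphism whose square is exotic.
\end{thm}

Let $\Gamma(X)$ be the group of automorphisms of the intersection form that are induced by orientation-preserving diffeomorphisms.

\begin{thm}\label{thm:split}
For every $X$ in Theorem~\ref{thm:list}, some element of order two in $\Gamma(X)$ has no lift of order two to $\pi_0(\Diff^+(X))$. In particular, $\pi_0(\Diff^+(X))\to\Gamma(X)$ has no section.
\end{thm}

These statements contain \cite[Theorems 1.2 and 1.3]{BK}, where five more pairs $(i,j)$ are excluded in (a) and $32\mid c_1(X)$ is required in (b). We do not discuss the secondary topic of \cite{BK}, boundary Dehn twists on punctured 4-manifolds.

\subsection{Methods}

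The proof in \cite{BK} concerns a commutator and a family over $T^2$. It rests on three substantial results. The first is a congruence between $c_1$ of the Dirac index and $w_2(H^+)$, obtained in \cite{BKfam} from the families Bauer--Furuta invariant and Steenrod operations. The second is the cohomological index formula for families. The third is the realization of lattice automorphisms by diffeomorphisms, due to L\"onne \cite{Lon} and Ebeling--Okonek \cite{EO}.

Explicit examples came later. Konno, Lin, Mukherjee and Mu\~noz-Ech\'aniz \cite{KLMM} showed that the Dehn twist along the boundary of the Milnor fiber $M(2,3,7)$ is exotic on most of the surfaces in (a). Such twists had been studied relative to the boundary in \cite{KMT,Miy}. You--Zhang \cite{YZ} and Mu\~noz-Ech\'aniz \cite{ME} used Milnor fibers in certain surfaces of general type. The work closest to ours is that of Konno \cite{Kon}, who detects the twist on all the surfaces in (a). He constructs a canonical framing of the Dirac index and computes the resulting families Bauer--Furuta invariant. In another direction, Kang, Park and Taniguchi \cite{KPT} use families Bauer--Furuta invariants to obtain exotic diffeomorphisms of $S^4$ and of homotopy $K3$ surfaces.

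Our proof needs none of the three results above, and no Bauer--Furuta invariants or framings. We cut off the involution $x\mapsto-x$ of the surface $x^2+y^3+z^7=\epsilon$ to get a diffeomorphism $f$ of $X$. An isotopy from $f^2$ to the identity would give a family over $\RP^2$. Its Seiberg--Witten moduli space would be a closed surface mapping to $\RP^2$ with odd degree. We read off the tangent bundle of this surface from the equations and find that $w_2\neq w_1^2$, which is impossible. The results we quote are the foundations of the Seiberg--Witten invariant, its values on the surfaces in question, textbook topology of these surfaces and of $M(2,3,7)$, Quinn's isotopy theorem, and Donaldson's theorem (for irreducibility only).

Several ideas are borrowed. The map $f^2$ is the Dehn twist of \cite{KLMM}. The relation $(L-1)^4=0$, which makes divisibility by 8 sufficient, is used for that purpose in \cite[Section 2]{Kon}. That paper also constrains the action on homology of a square root of the twist, so we claim no novelty for the statement of Theorem~\ref{thm:main}. Families over real projective spaces were used to obstruct involutions by Baraglia \cite{Bar}. The tangent bundle of the moduli space has been studied through spin structures by Sasahira \cite{Sas} and through framings by Kronheimer--Mrowka \cite{KM}, who also exploit the quaternionic structure of the index. What we add is the argument with a closed moduli surface over $\RP^2$, and an embedding of $M(2,3,7)$ in every surface in (b), so that one diffeomorphism serves for the whole list.

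\section{An obstruction to smooth isotopy}

Throughout, $X$ is a closed, oriented, simply-connected smooth 4-manifold and $\fraks$ is a spin$^c$ structure on it. The Seiberg--Witten moduli space has expected dimension
\[
d(\fraks)=\tfrac14\bigl(c_1(\fraks)^2-\sigma(X)\bigr)-1-b_+(X).
\]
We call $\fraks$ \emph{admissible} if
\[
8\mid c_1(\fraks),\qquad 32\mid\sigma(X),\qquad d(\fraks)=0,\qquad \SW(X,\fraks)\text{ is odd}.
\]
The first condition makes $X$ spin. The first three give $8\mid b_+(X)+1$, so $b_+(X)\ge7$ and $\SW(X,\fraks)$ is well defined.

In the next two subsections, $\fraks$ is admissible and $B$ is a closed connected surface, possibly non-orientable. We let $\pi:E\to B$ be a smooth bundle with fiber $X$ whose monodromy preserves the orientation and $c_1(\fraks)$, and we fix a metric on the vertical tangent bundle $TE/B$. The self-dual harmonic 2-forms on the fibers form a vector bundle $H^+\to B$.

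\subsection{Evenness of the Dirac index}

\begin{pro}\label{pro:even}
There is a spin$^c$ structure $\fraks_E$ on $TE/B$, restricting to $\fraks$ on the fibers, whose family of Dirac operators has index $D\in 2K(B)$.
\end{pro}

\begin{proof}
With coefficients in $\Z$ or $\Z/2$ we have $H^1(X)=0$ and $H^3(B)=0$, so the Serre spectral sequence gives an exact sequence
\[
H^2(B)\to H^2(E)\to H^2(X)^{\pi_1(B)}\to0 .
\]
Hence there is a line bundle $L\to E$ with $8c_1(L)|_X=c_1(\fraks)$. Since $X$ is spin, $w_2(TE/B)$ is pulled back from a class on $B$, and this class is the reduction of $c_1(\ell)$ for some Hermitian line bundle $\ell\to B$. So $TE/B$ has a spin$^c$ structure $\frakt$ with determinant $\pi^*\ell$. Let $D_k\in K(B)$ be the Dirac index of $\frakt\otimes L^k$. We take $\fraks_E=\frakt\otimes L^4$, so that $D=D_4$.

As $\dim E=6$, the bundle $L^{\oplus4}$ has a nowhere vanishing section. Its Koszul complex is exact, so $1-4L+6L^2-4L^3+L^4=0$ in $K(E)$. The index is additive in the twisting bundle, and therefore $D_4\equiv D_0$ modulo $2K(B)$.

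It remains to show that $D_0\in2K(B)$. Let $S^\pm$ be the spinor bundles of $\frakt$, and use a connection on $\pi^*\ell$ pulled back from $B$. For $v\in\ell_b$ and a spinor $\psi$ on $E_b$, let $J_v\psi$ be the contraction of $v\in\Lambda^2S^\pm$ with $\langle\,\cdot\,,\psi\rangle$. A unit vector $v$ reduces $\frakt|_{E_b}$ to a spin structure, and $J_v$ is its usual quaternionic structure. Thus $J_v$ commutes with the Dirac operator, and
\begin{equation}\label{eq:J}
J_v\text{ is linear in }v,\qquad J_v\text{ is antiunitary with }J_v^2=-1\text{ if }|v|=1.
\end{equation}

The bundle $Q=\underline{\C}\oplus\ell$ also has operators satisfying \eqref{eq:J}, determined by $J_v(1,0)=(0,v)$. If $V\to B$ is any Hermitian bundle with such operators, a section $s$ of $V$ gives a map
\[
Q\to V,\qquad (z,v)\mapsto zs+J_vs,
\]
which commutes with them and is injective wherever $s\ne0$. If $V$ has finite positive rank, its real rank is at least $4>\dim B$, so we can choose $s$ nowhere zero. Passing to the orthogonal complement of the image and repeating, we see that $V$ is a sum of copies of $Q$.

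Choose sections $s_1,\dots,s_N$ of $S^-$ that span the cokernel of the Dirac operator on every fiber. Adding the corresponding maps to the Dirac operators gives surjections
\[
\Gamma(E_b;S^+)\oplus Q_b^{\oplus N}\to\Gamma(E_b;S^-)
\]
that commute with the $J_v$. Their kernels form a bundle $V$ as above, so $D_0=[V]-N[Q]$ is a multiple of $[Q]$. Its rank is $-\sigma(X)/8$. Hence $D_0=-\frac{\sigma(X)}{16}[Q]$, which lies in $2K(B)$.
\end{proof}

\subsection{The moduli surface}

\begin{pro}\label{pro:surface}
There are a closed surface $\Sigma$, possibly disconnected, and a map $p:\Sigma\to B$ of nonzero mod $2$ degree such that
\begin{equation}\label{eq:w}
w(T\Sigma)\,p^*w(H^+)=p^*w(TB).
\end{equation}
\end{pro}

\begin{proof}
Take $\fraks_E$ from Proposition~\ref{pro:even}, with spinor bundles $W^\pm$ and a connection $A$ on its determinant. All differential forms below are imaginary-valued. Given a fiberwise self-dual 2-form $\eta$, let $P$ be the space of triples $(b,\psi,a)$, where $b\in B$, $\psi\in\Gamma(E_b;W^+)$ and $a\in\ker d^*\subset\Omega^1(E_b)$, that solve the Seiberg--Witten equations
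\[
\mathcal D_{A+a}\psi=0,\qquad F_A^++d^+a=q(\psi)+\eta .
\]
Here $\mathcal D$ is the Dirac operator and $q$ is the usual quadratic map. Since $X$ is simply-connected, the condition $d^*a=0$ fixes the gauge up to the constants $S^1$, which act on $\psi$ by scalars. Put $\Sigma=P/S^1$ and let $p$ be the projection to $B$.

We use the standard compactness and transversality theorem (see \cite{Mor}, and \cite{LL} for families). It says that $P$ is compact and that, because $b_+(X)>\dim B$, for generic $\eta$ every solution has $\psi\neq0$ and surjective linearization in $(b,\psi,a)$. So $S^1$ acts freely on $P$, and $\Sigma$ is a closed manifold of dimension $d(\fraks)+2=2$. The fiber of $p$ over a regular value is a regular moduli space for $(X,\fraks)$. Thus the mod 2 degree of $p$ is $\SW(X,\fraks)\equiv1$.

Choose connections in order to differentiate with respect to $b$. The linearization at a point of $P$ then has the form
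\begin{gather*}
T_bB\oplus\Gamma(E_b;W^+)\oplus\ker d^*\to\Gamma(E_b;W^-)\oplus\Omega^+(E_b),\\
(\dot b,\dot\psi,\dot a)\mapsto(\mathcal D_A\dot\psi,\,d^+\dot a)+R(\dot b,\dot\psi,\dot a).
\end{gather*}
The term $R$ involves no derivatives of $\dot\psi$ or $\dot a$, so it is compact in the usual Sobolev completions. Dividing by $S^1$ gives a family of surjective Fredholm operators over $\Sigma$, in which the spinors are twisted by the line bundle $\xi=(P\times\C)/S^1$. Its index is its kernel, $TP/S^1\cong T\Sigma\oplus\underline{\R}$. Scaling $R$ to zero does not change the index, and $d^+$ is injective on $\ker d^*$ with cokernel $H^+$. Hence
\[
T\Sigma+\underline{\R}=p^*TB+(\xi\otimes p^*D)_{\R}-p^*H^+\quad\text{in }KO(\Sigma).
\]
By Proposition~\ref{pro:even}, $\xi\otimes p^*D=2C$ for some $C\in K(\Sigma)$. Its total Stiefel--Whitney class is the reduction of $(1+c_1(C))^2$, which is $1$. This gives \eqref{eq:w}.
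\end{proof}

\subsection{The obstruction}

\begin{thm}\label{thm:main}
Let $\fraks$ be admissible, and let $f\in\Diff^+(X)$ act on $H^2(X;\R)$ as an involution that fixes $c_1(\fraks)$ and whose $(-1)$-eigenspace has $b_+=2$. Then $f^2$ is exotic.
\end{thm}

\begin{proof}
An orientation-preserving homeomorphism of a closed simply-connected 4-manifold that acts trivially on $H^2$ is topologically isotopic to the identity (Quinn \cite{Qui}, with a correction in \cite{GGHKP}). This applies to $f^2$.

Assume that $f^2$ is smoothly isotopic to the identity. Write $\RP^2$ as the union of a M\"obius band and a disk. The $X$-bundle over the band with monodromy $f$ has monodromy $f^2$ along the boundary. It therefore extends to a smooth bundle $E\to\RP^2$.

Let $\gamma$ be the nontrivial real line bundle over $\RP^2$, and let $u=w_1(\gamma)$. Choose a maximal positive subspace in each eigenspace of $f^*$. Together they give a maximal positive subbundle $\gamma^{\oplus2}\oplus\underline{\R}^{\,b_+(X)-2}$ of the flat bundle with fibers $H^2(E_b;\R)$. Orthogonal projection maps it isomorphically onto $H^+$, so $w(H^+)=(1+u)^2$. Since $w(T\RP^2)=(1+u)^3$, equation \eqref{eq:w} becomes
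\[
w(T\Sigma)=1+p^*u .
\]
Thus $w_2(T\Sigma)=0$, while $w_1(T\Sigma)^2=p^*(u^2)\neq0$ because $p$ has odd degree. But $w_2=w_1^2$ on every closed surface, a contradiction.
\end{proof}

\begin{cor}\label{cor:split}
In the situation of Theorem~\ref{thm:main}, the element $f^*\in\Gamma(X)$ has order two and has no lift of order two to $\pi_0(\Diff^+(X))$. Moreover, $X$ is irreducible.
\end{cor}

\begin{proof}
The hypotheses on $f$ involve only $f^*$, so the theorem applies to every lift of $f^*$. This proves the first claim. If $X=X_1\#X_2$, then one summand has $b_+=0$, as otherwise all Seiberg--Witten invariants of $X$ would vanish \cite[Section 2.4]{GS}. The intersection form of this summand is even, and it is diagonalizable by Donaldson's theorem \cite{Don}. So it has rank zero, and the summand is a homotopy sphere.
\end{proof}

\begin{rmk}
For any $B$, if $H^+$ is orientable, then \eqref{eq:w} and the relation $w_2=w_1^2$ on $\Sigma$ and on $B$ give $w_2(H^+)=0$. Taking $B=T^2$ shows that the commutators constructed in \cite{BK} are exotic as well.
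\end{rmk}

\section{Finding the diffeomorphism}

Let $h=x^2+y^3+z^7$. This polynomial has weight 42 for the action
\[
\lambda\cdot(x,y,z)=(\lambda^{21}x,\lambda^{14}y,\lambda^6z)
\]
of $\C^*$ on $\C^3$, in which $-1$ acts as $\iota(x,y,z)=(-x,y,z)$. Let $Y_\delta$ be the intersection of $h^{-1}(\delta)$ with the unit sphere, and fix $\epsilon>0$ so small that this intersection is transverse for $0\le\delta\le\epsilon$. Put $F=h^{-1}(\epsilon)$, and let $M$ be the part of $F$ in the closed unit ball, with its complex orientation. This is the Milnor fiber $M(2,3,7)$. It is classical that $\partial M$ is an integral homology sphere and that $b_+(M)=2$; see \cite{Bri,GS}. Embeddings of $M$ are always understood to preserve orientation.

\begin{pro}\label{pro:f}
Suppose that $M$ embeds in $X$ and that $c_1(\fraks)$ restricts to zero in $H^2(M;\R)$. Then some $f\in\Diff^+(X)$ acts on $H^2(X;\R)$ as in Theorem~\ref{thm:main}.
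\end{pro}

\begin{proof}
By Ehresmann's theorem, the family $(Y_\delta)_{0\le\delta\le\epsilon}$ is $\iota$-equivariantly trivial. On $Y_0$ the map $\iota$ belongs to a circle action, so it is isotopic to the identity on $\partial M=Y_\epsilon$. Insert this isotopy in an equivariant collar of $\partial M$. This deforms $\iota|_M$ to a diffeomorphism that is the identity near $\partial M$. Let $f$ be its extension to $X$ by the identity.

The action of the positive reals identifies $F\setminus\operatorname{int}M$ with $\bigcup_{0<\delta\le\epsilon}Y_\delta\cong\partial M\times(0,\epsilon]$, so $M\subset F$ is a homotopy equivalence. The coordinates $(y,z)$ identify $F/\iota$ with $\C^2$, so $\iota$ fixes no nonzero class in $H^2(F;\R)$. Hence $\iota^*=-1$ on $H^2(M;\R)$. As $\partial M$ is a homology sphere, there is an orthogonal splitting
\[
H^2(X;\R)=H^2(M;\R)\oplus H^2(X\setminus\operatorname{int}M;\R),
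\]
in which $f^*=(-1)\oplus1$. The first summand has $b_+=2$ and the second contains $c_1(\fraks)$.
\end{proof}

To find copies of $M$ we perturb equations for $F$.

\begin{lem}\label{lem:perturb}
Let $G:\C^{r+2}\to\C^r$ be a polynomial map with $0$ as a regular value and with $G^{-1}(0)$ biholomorphic to $F$. Then $M$ embeds in the zero set of every polynomial map $G'$ that is close enough to $G$ on a fixed compact neighborhood of $M$.
\end{lem}

\begin{proof}
By compactness and the implicit function theorem, the zero set of $G'$ meets each small normal disk of $M$ transversely in one point. This defines an embedding that is $C^1$-close to the inclusion, and so respects the complex orientations.
\end{proof}

\section{Examples}

For each surface in Theorem~\ref{thm:list} we now find an admissible $\fraks$ and a copy of $M$ on which $c_1(\fraks)$ vanishes. Theorems~\ref{thm:exist}--\ref{thm:split} then follow from Proposition~\ref{pro:f}, Theorem~\ref{thm:main} and Corollary~\ref{cor:split}.

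\subsection{Elliptic surfaces}

We use the following facts for $n\ge2$; see \cite[Sections 3.3 and 8.3]{GS} and \cite{FS}. The oriented diffeomorphism type of $E(n)_{i,j}$ depends only on $n,i,j$, and it has $\sigma=-8n$ and $b_+=2n-1$. A regular fiber is Poincar\'e dual to $ij\,t$ for an integral class $t$. For $0\le k\le n-2$, $0\le a<i$ and $0\le b<j$, there is a spin$^c$ structure with
\begin{equation}\label{eq:basic}
c_1(\fraks)=\bigl(nij-i-j-2(ijk+ja+ib)\bigr)t,\qquad \SW(E(n)_{i,j},\fraks)=\pm\binom{n-2}{k}.
\end{equation}

\begin{pro}
Each surface in Theorem~\ref{thm:list}(a) has an admissible $\fraks$ and contains a copy of $M$ on which $c_1(\fraks)$ vanishes.
\end{pro}

\begin{proof}
Here $n=4m$ and $j\ge3$. So $32\mid\sigma(X)$, and all the structures \eqref{eq:basic} have $d(\fraks)=0$. Consider the four with $a=0$, $b\in\{0,1\}$ and $k\in\{0,2\}$. Their invariants are $\pm1$ or $\pm(2m-1)(4m-3)$, hence odd. Since $i$ and $j$ are odd, $nij-i-j$ is even and $i(jk+b)$ takes all four values modulo 4. So one of the four has $8\mid c_1(\fraks)$ and is admissible.

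For small $\delta\neq0$, the polynomial $g(z)=\delta z^{6n}+z^7-\epsilon$ has $6n$ simple roots. The Weierstrass equation $x^2+y^3+g(z)=0$ then defines an open subset of an elliptic surface over the $z$-sphere, with a section and with $6n$ cusps as its singular fibers. This surface is $E(n)$. By Lemma~\ref{lem:perturb} with $G=h-\epsilon$, it contains a copy of $M$ over a bounded set of values of $z$. Perform the two logarithmic transformations on regular fibers that miss $M$. In the resulting surface $X$, the copy of $M$ is disjoint from a regular fiber. Hence $t$ and $c_1(\fraks)$ vanish in $H^2(M;\R)$.
\end{proof}

\subsection{Complete intersections}

Let $X\subset\CP^{r+2}$ be a smooth complete intersection of degrees $d_1\ge\dots\ge d_r\ge2$. Its oriented diffeomorphism type depends only on the degrees. By the Lefschetz theorem it is simply-connected and its hyperplane class is primitive. By adjunction, $K_X=\mathcal O(k)$ with $k=\sum_\nu(d_\nu-1)-3$.

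\begin{pro}
Each surface in Theorem~\ref{thm:list}(b) has an admissible $\fraks$ and contains a copy of $M$ on which $c_1(\fraks)$ vanishes.
\end{pro}

\begin{proof}
The canonical spin$^c$ structure $\fraks$ has $c_1(\fraks)=c_1(X)$ and $d(\fraks)=0$, so $b_+(X)\ge7$. On a K\"ahler surface with $b_+>1$ its invariant is $\pm1$ \cite{Tau}. Thus $\fraks$ is admissible.

We have $8\mid k$ and $k\ge-3$. Also $k\ne0$, since a $K3$ surface has signature $-16$. Hence $\sum_\nu(d_\nu-1)\ge11$. In particular $d_1\ge12$ if $r=1$, and $d_1\ge4$ if $r\le4$. On $\C^{r+2}$, with coordinates $x,y,z,u_1,\dots,u_{r-1}$, consider the equations
\[
\begin{array}{lll}
r=1: & x^2+y^3+z^7=\epsilon; & \\[2pt]
2\le r\le4: & x^2+y^3+zu_1^3=\epsilon, & u_1=z^2;\\[2pt]
r\ge5: & x^2+yu_1+u_3u_4=\epsilon, & u_1=y^2,\ u_2=z^2,\ u_3=zu_2,\ u_4=u_2^2,
\end{array}
\]
together with $u_\nu=0$ for each unused coordinate. In every case these are $r$ equations that cut out transversely a graph over $F$, and the $\nu$-th equation has degree at most $d_\nu$.

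Perturb them slightly to generic polynomials of degrees $d_1,\dots,d_r$. By Bertini's theorem, the new equations define the affine part of a smooth complete intersection, which we may take to be $X$. By Lemma~\ref{lem:perturb}, this affine part contains a copy of $M$. The hyperplane class vanishes there, and so does $c_1(\fraks)$.
\end{proof}

\end{document}
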